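\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{On the Birth of Smale -- Williams Attractors in the Complex Shimizu -- Morioka Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kruglov and Sataev observed numerically a Smale -- Williams attractor in the complex Shimizu -- Morioka system with an additional term $\varepsilon y^3$.
We prove, without computer assistance, that this system has a uniformly hyperbolic Smale -- Williams attractor for small $\varepsilon\ne0$.
The attractor is born from every principal homoclinic loop with negative saddle value, and such a loop exists for each relaxation rate $\alpha\ge\sqrt{3/7}$.
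The same holds for $\varepsilon y^m$ with any odd $m\ge3$.
At one parameter point the loop is elementary.
There we obtain solenoids of all degrees $m\ge2$, and also a solenoid in a five-dimensional system with only quadratic nonlinearities.
\end{abstract}

\maketitle

\begin{quotation}
Uniformly hyperbolic chaos survives all small changes of the governing equations, but it is hard to establish for a given equation.
The evidence usually comes from a computer.
For the complex Shimizu -- Morioka model the question can be settled by hand.
Its homoclinic loops form a circle, and a weak perturbation sends a trajectory from one loop to another each time it passes the saddle.
These jumps obey an expanding map of the circle when two integrals along the loop have the same sign.
We determine the signs from the shape of the loop, without needing a formula for it.
\end{quotation}

\section{Introduction}

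An attractor of a flow is uniformly hyperbolic if its tangent space splits continuously into an expanding subspace, a contracting subspace and the direction of the flow~\cite{smale,kh}.
Such attractors are structurally stable.
The Lorenz attractor is robust in a weaker sense, since it contains an equilibrium.
Its existence in the real Shimizu -- Morioka system~\cite{sm} was proved with computer assistance~\cite{ctz}, and an analytic proof is known for an extension of that system~\cite{ot}.

The basic uniformly hyperbolic example is the Smale -- Williams solenoid~\cite{smale,williams}, which appears when a solid torus is stretched and wound several times inside itself.
Turaev and Shilnikov showed that it can be born when a saddle-node periodic orbit disappears~\cite{ts}.
Kuznetsov and coauthors found it numerically in systems of oscillators~\cite{k05,kp}, and Wilczak gave a computer-assisted proof for a periodically forced one~\cite{wilczak}.

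Kuznetsov, Kruglov and Sataev proposed another mechanism, the ``scattering'' of trajectories on a saddle with a double unstable eigenvalue~\cite{kks}.
They supported it by simulations and by a perturbative study of simplified equations near the saddle.
Kruglov and Sataev~\cite{ks} applied the idea to the complex Shimizu -- Morioka system, a relative of the complex Lorenz equations of laser physics and baroclinic instability~\cite{fgm}.
With an added term $\varepsilon y^3$, they found an attractor that passes numerical tests of hyperbolicity.
They left a rigorous proof open and suggested that other holomorphic perturbations should work too.
We know of no proof for this model since then.

Here we give a proof along the principal homoclinic bifurcation, wherever its saddle value is negative.
We also find the asymptotic width of the parameter wedge in which the solenoid is born, and we treat other perturbations, including a linear one.
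The model and the scattering picture come from Refs.~\onlinecite{kks,ks}.
The reduction of a return map to an expanding circle map follows the idea of Ref.~\onlinecite{ts}.
We use the standard saddle normal form of Ovsyannikov and Shilnikov~\cite{sstc} and the Melnikov method~\cite{palmer}.
The main new step is to find the signs of the Melnikov integrals far from any integrable limit.

Section II introduces the equations and states the results.
Section III studies the loops and the integrals.
Section IV constructs the Poincar\'e map and verifies the cone criterion.

\section{The complex-valued equations and their hyperbolic attractors}

We begin with the real system
\begin{equation}
\dot x=y,\qquad \dot y=-\mu y+(1-z)x,\qquad \dot z=-\alpha z+x^2,
\label{real}
\end{equation}
where $\alpha,\mu>0$.
The origin has eigenvalues $\gamma$, $-\lambda$, $-\alpha$, where $\gamma>0$, $\lambda-\gamma=\mu$ and $\lambda\gamma=1$.
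The saddle value is negative exactly when $\alpha>\gamma$.
We call a homoclinic orbit of the origin a \emph{principal loop} if $x>0$ and $y$ has exactly one zero, which we place at $t=0$.
This loop and its mirror image form the homoclinic butterfly.

\begin{proposition}\label{loops}
For every $\alpha\ge\sqrt{3/7}=0.654\ldots$ there is $\mu_0>0$ at which \eqref{real} has a principal loop with negative saddle value.
For $\alpha=\sqrt2$, $\mu_0=1/\sqrt2$, such a loop is
\begin{equation}
x^2=15\sqrt2\,\xi(1-\xi)^2,\qquad z=\tfrac{15}{2}\,\xi(1-\xi),\qquad \xi=\frac1{1+2e^{-\sqrt2\,t}}.
\label{exact}
\end{equation}
\end{proposition}

The existence of loops in \eqref{real} and related systems is known from comparison and shooting arguments~\cite{belykh,tt,bbs}.
We include a short proof because we need the shape of the loop and the bound on $\alpha$.
The range includes the value $\alpha=0.7$ used in Ref.~\onlinecite{ks}.

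Now let $x,y\in\mathbb C$ and $z,\varepsilon\in\mathbb R$, and consider
\begin{equation}
\dot x=y,\qquad \dot y=-\mu y+(1-z)x+\varepsilon g(x,y),\qquad \dot z=-\alpha z+|x|^2.
\label{complex}
\end{equation}
The model of Ref.~\onlinecite{ks} has $g=y^3$.
We say that the flow has a \emph{Smale -- Williams attractor of degree $m$} if the following conditions hold.
\begin{itemize}
\item A cross-section $\Sigma\cong S^1\times D^3$ is mapped into its interior by the first return map $P$.
\item The set $\Lambda=\bigcap_{j\ge0}P^j\Sigma$ is uniformly hyperbolic with one unstable direction.
\item $P|_\Lambda$ is conjugate to the shift on the inverse limit of $\theta\mapsto m\theta\pmod{2\pi}$.
\end{itemize}
The trajectories through $\Lambda$ then form a uniformly hyperbolic attractor of the flow.

\begin{theorem}\label{main}
Let \eqref{real} have a principal loop with negative saddle value at $(\alpha,\mu_0)$.
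Assume one of the following:
\begin{enumerate}
\item[(a)] $g=y^m$, where $m\ge3$ is odd, or $m$ is even and exceeds a bound depending on the loop;
\item[(b)] $(\alpha,\mu_0)=(\sqrt2,1/\sqrt2)$ and $g=y^m$ with any integer $m\ge2$;
\item[(c)] $(\alpha,\mu_0)=(\sqrt2,1/\sqrt2)$ and $g=\bar x$, in which case we put $m=3$.
\end{enumerate}
Then there is $\kappa_*>0$ with the following property.
For each $\kappa_0\in(0,\kappa_*)$ there is $\varepsilon_0>0$ such that \eqref{complex} has a Smale -- Williams attractor of degree $m$ whenever
\[
0<|\varepsilon|<\varepsilon_0,\qquad |\mu-\mu_0|\le\kappa_0|\varepsilon|.
\]
If instead $\mu=\mu_0+\kappa\varepsilon$ with fixed $|\kappa|>\kappa_*$, then for small $\varepsilon\ne0$ the same cross-section is mapped into itself with degree one.
\end{theorem}

By structural stability, these attractors exist on open sets of $(\alpha,\mu,\varepsilon)$.
In case (c) the vector field is quadratic.
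It describes two real oscillators, $\re x$ and $\im x$, with slightly different stiffnesses and a common feedback variable.

\begin{corollary}\label{holo}
Let $h$ be holomorphic near $0$ with a zero of order $m\ge2$ at $0$.
Put $\alpha=\sqrt2$, $\mu=1/\sqrt2$ and $g=h(\rho y)$, with $\rho>0$ sufficiently small.
Then \eqref{complex} has a Smale -- Williams attractor of degree $m$ for all sufficiently small $\varepsilon\ne0$.
\end{corollary}

We first describe the mechanism.
At $\varepsilon=0$ the loop generates a circle of loops $(e^{i\theta}x,e^{i\theta}y,z)$, which fills the unstable manifold.
The perturbation makes each loop miss the stable manifold by a small complex number.
The argument of this number selects the next loop.

To write it down, note that $z$ decays exponentially along the loop.
Hence $x\sim x_\infty e^{-\lambda t}$ with $x_\infty>0$, and $y/x\to-\lambda$, as $t\to+\infty$.
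Let $(p,q,r)$ be the solution of the adjoint variational equations
\begin{equation}
\dot p=-(1-z)q-2xr,\qquad \dot q=-p+\mu_0q,\qquad \dot r=xq+\alpha r
\label{adj}
\end{equation}
with $e^{\gamma t}(p,q,r)\to-(\lambda,1,0)$ as $t\to+\infty$.
It is orthogonal to the vector field, so it also decays exponentially as $t\to-\infty$.
For $\mu=\mu_0+\kappa\varepsilon$, put $g_\theta=e^{-i\theta}g(e^{i\theta}x,e^{i\theta}y)$ and
\begin{equation}
M(\theta)=\int q\,(\kappa y-\re g_\theta)\,dt+\frac{i}{x_\infty}\int e^{\mu_0t}x\,\im g_\theta\,dt .
\label{M}
\end{equation}
Integrals in $t$ without limits are over $\mathbb R$.
Section IV shows that the Poincar\'e map tends to the circle map
\begin{equation}
f(\theta)=\theta+\arg\bigl(\varepsilon M(\theta)\bigr).
\label{f}
\end{equation}
For $g=y^m$ the curve $M$ is an ellipse:
\begin{gather}
M=\kappa I_1-I_m\cos(m-1)\theta-iJ_m\sin(m-1)\theta,\label{ellipse}\\
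I_m=\int q\,y^m\,dt,\qquad J_m=-\frac1{x_\infty}\int e^{\mu_0t}x\,y^m\,dt .\nonumber
\end{gather}
Therefore
\begin{equation}
f'(\theta)=1+(m-1)\,\frac{J_m\bigl(I_m-\kappa I_1\cos(m-1)\theta\bigr)}{|M|^2}.
\label{fprime}
\end{equation}
If $I_mJ_m>0$ and $|\kappa I_1|<|I_m|$, then $f$ is expanding and has degree $m$.
If the signs were opposite, the degree would be $2-m$.
So the signs of the radial integral $I_m$ and the angular integral $J_m$ have to be found.

\section{Results of the analytical study of the homoclinic loops}

This section concerns only the real system.
On a loop we write $\mu$ for $\mu_0$.

\subsection{Existence and location of the loops}

Follow the unstable separatrix in $x>0$ and define
\begin{gather*}
v=\frac yx,\qquad F=1-\mu v-v^2=(\gamma-v)(v+\lambda),\qquad \psi=-\dot v=z-F,\\
\sigma=\frac{\dot z}{z},\qquad n=\frac z{x^2},\qquad k=\frac\psi{x^2},\qquad c=\frac\psi F,\qquad \omega=e^{\mu t}x^2 .
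\end{gather*}
We have $z>0$ and $\sigma+\alpha=1/n>0$.
Differentiation gives
\begin{equation}
\frac d{dt}(e^{\alpha t}\dot z)=2e^{\alpha t}xy,\qquad
\frac d{dt}(\omega\psi)=\omega\dot z,\qquad
\frac d{dt}(e^{\alpha t}x^2\dot n)=2e^{\alpha t}x^2\psi n .
\label{three}
\end{equation}
The three differentiated quantities vanish at $t=-\infty$.
Thus $\dot z>0$ and $\psi>0$ at least until the first zero of $y$.
As long as $\psi>0$ we have $\dot n>0$, that is,
\begin{equation}
\sigma>2v .
\label{sv}
\end{equation}
Near $t=-\infty$ the functions $v,\sigma,n,k,c$ are analytic in $e^{\gamma t}$.
Their limits are
\[
\gamma,\qquad 2\gamma,\qquad \frac1{\alpha+2\gamma},\qquad \frac{2\gamma}{(\alpha+2\gamma)(\mu+4\gamma)},\qquad \frac{2\gamma}{\lambda+\gamma}.
\]

On a principal loop, the first identity in \eqref{three} shows that $\dot z$ changes sign exactly once, at a time $t_z>0$.
Since $\omega\psi\to0$ at both ends, the second identity gives $\psi>0$ for all $t$.
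Hence $v$ decreases from $\gamma$ to $-\lambda$, $F$ is positive, and \eqref{sv} holds throughout.
Moreover,
\begin{equation}
-(\mu+2v)\,c\le\alpha .
\label{cbound}
\end{equation}
Indeed, $\dot c=(1+c)(\sigma-(\mu+2v)c)$ and $\sigma>-\alpha$.
A violation of \eqref{cbound} would therefore persist and make $c$ blow up in finite time.

\begin{lemma}\label{bounds}
On a principal loop, $\alpha\ge\gamma$ implies $\mu<2\gamma$, and $\alpha\le\gamma$ implies $\gamma^2<3/7$.
\end{lemma}

\begin{proof}
Put
\[
E=\frac{\lambda+\gamma}{2\gamma}=1+\frac{\mu}{2\gamma},\qquad \xi=\frac{\gamma-v}{\lambda+\gamma},\qquad S=\frac{\sigma}{2\gamma},\qquad C=Ec .
\]
As long as $\psi>0$ and $v>-\lambda$, the separatrix satisfies
\begin{equation}
\begin{aligned}
\dot\xi/\gamma&=2C\xi(1-\xi),\\
\dot S/\gamma&=-(2S+\alpha/\gamma)(S-1+2E\xi),\\
\dot C/\gamma&=2(E+C)\bigl(S-(1-2\xi)C\bigr).
\end{aligned}
\label{coop}
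\end{equation}
It starts from $(\xi,S,C)=(0,1,1)$ at $t=-\infty$.

Let $S_0(\xi)$ and $C_0(\xi)$ be polynomials equal to $1$ at $\xi=0$, with $S_0'\le0$ on $[0,1]$.
Define $R=(R_1,R_2)$ as the last two right-hand sides of \eqref{coop} at $(S_0,C_0)$, minus $2C_0\xi(1-\xi)(S_0',C_0')$.
The difference $D=(S-S_0,C-C_0)$ obeys $\dot D/\gamma=L(t)D+R$, where
\begin{gather*}
L_{12}=-2S_0'\xi(1-\xi)\ge0,\qquad L_{21}=2(E+C)>0,\\
L_{22}=2S_0+2(2\xi-1)(E+C+C_0)-2C_0'\xi(1-\xi).
\end{gather*}
As $t\to-\infty$, $L$ tends to a triangular matrix with diagonal entries $-2-\alpha/\gamma$ and $-2E-2$.
So $D$ is given by variation of constants from $-\infty$.
The propagator has nonnegative entries and a positive diagonal.
Consequently, if $R_1$ and $R_2$ have a common sign, then $D_1$ and $D_2$ have that sign.

Suppose $\alpha\ge\gamma$ and $\mu\ge2\gamma$, so that $E\ge2$.
Take
\[
C_0=1-\tfrac15\xi-\tfrac3{10}\xi^2,\qquad S_0=(1-2\xi)C_0-\tfrac15\xi(1-\xi).
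\]
Then
\begin{gather*}
2S_0+1=\tfrac35(1-\xi)^2(5+2\xi),\qquad S_0'=-\tfrac35(1-\xi)(4+3\xi),\\
S_0-1+4\xi=\tfrac1{10}\xi(16+3\xi+6\xi^2).
\end{gather*}
It follows that
\[
R_1\le-\tfrac9{50}\xi^2(1-\xi)^2(1+24\xi+10\xi^2),\qquad R_2=-\tfrac25\xi(1-\xi)(E-3\xi C_0).
\]
Both are negative on $(0,1)$, because $3\xi C_0\le\frac3{10}\xi(13-8\xi)<2$.
Hence
\begin{equation}
S\le S_0,\qquad C<C_0\le1 .
\label{upper}
\end{equation}
On a loop $\xi\to1$, so eventually $L_{22}\ge1$ and $\dot D_2\le\gamma D_2<0$.
Then $C\to-\infty$, a contradiction.

Suppose now that $\alpha\le\gamma$ and $\gamma^2\ge3/7$, so that $E=(1+\gamma^{-2})/2\le5/3$.
Take $S_0=1-2\xi$ and $C_0=1$.
Then $R_2=0$ and
\[
R_1=2\xi\bigl[2(1-\xi)-(E-1)(2-4\xi+\alpha/\gamma)\bigr].
\]
The bracket is affine in $\xi$ and nonnegative at $0$ and $1$.
Hence $C\ge1$.
Letting $t\to+\infty$ in \eqref{cbound} gives $2\gamma\le\alpha$, again a contradiction.
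\end{proof}

\begin{proof}[Proof of Proposition \ref{loops}]
Fix $\alpha\ge\sqrt{3/7}$ and let $0\le\mu\le3/2$.
We first show that $v$ reaches zero.
Otherwise it decreases to a nonnegative limit.
A positive limit would give $z\to\infty$ and $\dot v\to-\infty$, so the limit is $0$.
By \eqref{sv}, the positive function $b=\psi/v$ satisfies $\dot b>b^2-(\mu+2v)b+2F$.
Since $F\to1$ and $\mu^2<8$, it blows up in finite time, which is impossible.

After $v$ crosses zero, there are three possibilities:
\begin{enumerate}
\item[(A)] $v$ reaches $-\lambda$ while $\psi$ stays positive;
\item[(B)] $\psi$ vanishes before $v$ reaches $-\lambda$;
\item[(C)] neither event occurs.
\end{enumerate}
In case (C), $v$ decreases to a negative limit, so $x,y,z\to0$ and the separatrix is a principal loop.
Event (A) is transversal, since $\dot v=-z$ there.
Event (B) is also transversal: by \eqref{three}, $\dot z$ became negative earlier and stayed negative, so $\dot\psi=\dot z<0$.
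Thus (A) and (B) define disjoint open sets of $\mu$.

At $\mu=0$ we have $\omega\psi=\alpha z^2/2+\int_{-\infty}^t\dot z^2\,dt'$, which excludes (B) and (C).
At $\mu=3/2$ we have $\gamma=1/2$, so \eqref{upper} applies.
Then $\xi$ cannot reach $1$ in finite time, which excludes (A).
By connectedness, (C) occurs for some $\mu_0>0$.
Lemma~\ref{bounds} gives $\alpha>\gamma$ there.

Formula \eqref{exact} is checked by substitution.
In that case $\gamma=\mu=\alpha/2$, $\dot\xi=2\gamma\xi(1-\xi)$, and
\begin{equation}
v=\gamma(1-3\xi),\qquad \psi=3\xi(1-\xi),\qquad \sigma=2\gamma(1-2\xi).
\label{exact2}
\end{equation}
\end{proof}

From now on we fix a principal loop with $\alpha>\gamma$.
By Lemma~\ref{bounds} and the relation $\gamma(\mu+\gamma)=1$,
\begin{equation}
\mu<2\alpha,\qquad \mu^2<4/3 .
\label{par}
\end{equation}

\subsection{The sign of the angular integral}

The loop falls faster than it rises, in the following sense.

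\begin{lemma}\label{fall}
If $t_-<0<t_+$ and $x(t_-)=x(t_+)$, then $|y(t_+)|>y(t_-)$.
Consequently $J_m>0$ for odd $m$, while $J_m<0$ for even $m$.
\end{lemma}

\begin{proof}
We show that $k$ is strictly increasing in $t$.
We have $\dot k=1-\alpha n-(\mu+4v)k$.
Put $W=e^{\mu t}x^4\dot k$ and $\ell=\dot n/\psi$.
Then $W=\omega(\dot z-(\mu+4v)\psi)$ tends to zero at both ends, and
\begin{equation}
\dot W=e^{\mu t}x^4\psi\,(4k-\alpha\ell).
\label{W}
\end{equation}
The last identity in \eqref{three} gives
\begin{equation}
\ell(t)=2\int_0^\infty e^{-\alpha\tau}\,n(t-\tau)\left(\frac{x(t-\tau)}{x(t)}\right)^4\frac{k(t-\tau)}{k(t)}\,d\tau .
\label{ell}
\end{equation}
Both $n(t-\tau)$ and $x(t-\tau)/x(t)$ increase strictly with $t$, the latter because $v$ decreases.

Suppose that $W$ is negative somewhere.
By analyticity, including analyticity in $e^{\gamma t}$ at $-\infty$, there is a first maximal interval $(t_a,t_b)$ on which $W<0$.
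Its endpoints may be infinite, in which case values there mean limits.
The function $k$ is nondecreasing before $t_a$ and decreasing on $(t_a,t_b)$.
For $t\in(t_a,t_b)$ and $\tau>0$ this implies
\[
\frac{k(t-\tau)}{k(t)}\ge\frac{k(t_a-\tau)}{k(t_a)},
\]
as one sees by treating $t-\tau\ge t_a$ and $t-\tau<t_a$ separately.
Hence $\ell(t)>\ell(t_a)$ by \eqref{ell}.

Since $W$ passes from zero to negative values at $t_a$, equation \eqref{W} gives $4k\le\alpha\ell$ there.
Therefore $\dot W<0$ on all of $(t_a,t_b)$.
This contradicts $W(t_a)=W(t_b)=0$, so $k$ is nondecreasing.
If $k$ were constant, then $\ell$ would be constant by \eqref{W} and strictly increasing by \eqref{ell}.
Thus the analytic function $k$ is strictly increasing.

Regard $x^2$ and $k$ as functions of $v$.
Then $d(x^2)/dv=-2v/k$, and $k(-v)>k(v)$ for $0<v<\gamma$.
Hence $x^2(-v)>x^2(v)$.
Since $x^2$ decreases with $|v|$ on each branch, equal values of $x$ correspond to $|v(t_+)|>v(t_-)$.
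This is the first assertion.

For odd $m$ it gives
\[
x_\infty J_m=\int_0^{x(0)}x\left[e^{\mu t_+}|y(t_+)|^{m-1}-e^{\mu t_-}y(t_-)^{m-1}\right]dx>0 .
\]
For even $m$ the sign follows from the definition.
\end{proof}

\subsection{The sign of the radial integral}

Put $s=\dot z/\psi$.
For $t>0$ put also $w=-v$ and $a=\psi/w$.
Then $a-w$ is the logarithmic derivative of $|y|$, and $s$ is that of $\omega\psi$.

\begin{lemma}\label{barrier}
For all $t>0$ we have $a-w>s$.
\end{lemma}

\begin{proof}
Using $\ddot z=-\alpha\dot z-2wx^2$ and $x^2=\psi s+\alpha(F+\psi)$, we find
\begin{gather*}
\dot w=aw,\qquad \dot a=a(s-\mu+2w-a),\\
\dot s=-s(\alpha-\mu+4w+s)-2\alpha w-2\alpha F/a .
\end{gather*}
The function $a-w-s$ tends to $+\infty$ as $t\downarrow0$.
At any of its zeros, its derivative equals
\[
\Pi=a^2+(\alpha-2\mu+2w)a+w(\alpha+\mu-3w)+2\alpha F/a .
\]
It suffices to prove $\Pi>0$, since then there is no first zero.

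Let $w\ge3\mu/4$.
By \eqref{cbound}, $\alpha F/a=\alpha w/c\ge w(2w-\mu)$.
Together with \eqref{par}, this gives
\[
\Pi\ge a^2+(\alpha-2\mu+2w)a+w(\alpha-\mu+w)>0 .
\]

Let $w\le3\mu/4$.
Then $F\ge1>3\mu^2/4$, and \eqref{par} gives
\[
\Pi>a^2+\left(2w-\tfrac32\mu\right)a+3w\left(\tfrac12\mu-w\right)+\frac{3\mu^3}{4a}.
\]
The right side is concave in $w$, so it is enough to check the endpoints.
At $w=0$ it is positive because $a^2(3\mu/2-a)\le\mu^3/2$.
At $w=3\mu/4$ it equals $a^2-9\mu^2/16+3\mu^3/(4a)$.
This is clearly positive for $a\ge3\mu/4$, and for smaller $a$ the last term exceeds $\mu^2$.
\end{proof}

\begin{lemma}\label{radial}
We have $I_m>0$ for all odd $m\ge1$, and $I_m<0$ for all sufficiently large even $m$.
\end{lemma}

\begin{proof}
Define
\[
B=\tfrac12(xp+yq),\qquad H=B+zr,\qquad K=\frac{q}{e^{\mu t}x}.
\]
Equations \eqref{adj} give $\dot B=-x^2r$, $\dot H=xzq$ and $\dot K=-2B/\omega$.
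Orthogonality to the vector field reads
\begin{equation}
\psi xq=2vB+r\dot z .
\label{orth}
\end{equation}
Eliminating $q$ and $r$, we obtain
\begin{equation}
\dot H=sH-\frac z\psi(\sigma-2v)B,\qquad \dot B=\frac{B-H}{n}.
\label{HB}
\end{equation}

For large $t$ we have $q<0$.
Integrating from $+\infty$, we find in turn that $r$, $B$ and $H$ are positive there.
By \eqref{sv}, the off-diagonal coefficients of \eqref{HB} are negative, so positivity is preserved backward in time.
Thus, on the whole loop,
\begin{equation}
H>0,\qquad B>0,\qquad \dot H<sH,\qquad \dot K<0 .
\label{signs}
\end{equation}
In particular $q<0$ for $t\ge t_z$, where $s\le0$.
If $q(0)\le0$, then $q<0$ for all $t>0$, so $r(0)>0$.
This contradicts \eqref{orth} at $t=0$.
Hence $q$ changes sign exactly once, from positive to negative, at a time in $(0,t_z)$.

For $t>0$ put $G=|y|^{m-1}w/z$, so that $q|y|^m=\dot HG$.
We have $a>\sigma$.
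This is clear if $\sigma\le0$, and otherwise $a>s=\sigma z/\psi>\sigma$.
By Lemma~\ref{barrier} and \eqref{signs},
\[
\dot G/G=(m-1)(a-w)+a-\sigma>(m-1)\dot H/H .
\]
Equivalently, $d(HG)/dt>m\,q|y|^m$.
The product $HG$ vanishes at $t=0$.
It also vanishes at $+\infty$, since $H(t)\le z(t)\int_t^\infty x|q|\,dt'$ for $t>t_z$.
Therefore
\[
\int_0^\infty q|y|^m\,dt<0 .
\]
For odd $m$, both half-lines thus contribute positively to $I_m$.

By Lemma~\ref{barrier}, $|y|$ has positive derivative on $(0,t_z]$.
With Lemma~\ref{fall}, this gives $\sup_{t\le t_z}|y|<\max|y|$.
Since $q$ is integrable and negative for $t\ge t_z$, it follows that $I_m<0$ for large even $m$.
\end{proof}

\subsection{The elementary loop}

\begin{lemma}\label{element}
On the loop \eqref{exact} we have $\int qx\,dt>0$, and $I_m<0$ for every even $m\ge2$.
\end{lemma}

\begin{proof}
The symbol $\propto$ will denote equality up to a positive constant.
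Here $t=0$ and $t=t_z$ correspond to $\xi=1/3$ and $\xi=1/2$.
By \eqref{exact2}, system \eqref{HB} becomes
\begin{equation}
2\xi(1-\xi)H'=5(1-2\xi)H-5\xi B,\qquad \xi B'=2(B-H).
\label{HBxi}
\end{equation}
With $\vartheta=\xi\,d/d\xi$, this is the hypergeometric equation
\[
(\vartheta-2)(\vartheta-\tfrac52)B=\xi(\vartheta^2-7\vartheta+15)B .
\]
Its exponents at $\xi=1$ are $0$ and $7/2$.
Since $B(1)=0$,
\begin{equation}
B\propto\xi^2(1-\xi)^{7/2}\,{}_2F_1\!\left(2+\tfrac{i\sqrt{11}}2,\,2-\tfrac{i\sqrt{11}}2;\,\tfrac92;\,1-\xi\right).
\label{hyp}
\end{equation}
The series has positive coefficients.
Also $H=O(\xi^2)$ at $0$ and $H=O((1-\xi)^{5/2})$ at $1$, so the integrations by parts below have no boundary terms.

\emph{The integral of $qx$.}
We have $\omega\psi\propto[\xi(1-\xi)]^{5/2}$, and $H/(\omega\psi)$ decreases strictly by \eqref{signs}.
Pairing $\xi$ with $1-\xi$ gives
\[
\int qx\,dt=\int_0^1\frac{H'}z\,d\xi\propto\int_0^1\frac H{\omega\psi}\sqrt{\xi(1-\xi)}\,(1-2\xi)\,d\xi>0 .
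\]

\emph{The case $m=2$.}
Put $N_j=\int_0^1H\xi^{j-1}d\xi>0$ for $j\ge-1/2$.
The second equation of \eqref{HBxi} gives $\int_0^1B\xi^{j-1}d\xi=2N_j/(j+2)$.
The first then gives
\[
(2j+5)N_j=\left(2j+12+\frac{10}{j+3}\right)N_{j+1}.
\]
Thus $N_{-1/2}=\frac{15}4N_{1/2}$ and $N_{3/2}=\frac{14}{37}N_{1/2}$.
Hence
\[
I_2\propto\int_0^1\frac{(1-3\xi)^2}{\sqrt\xi}H'\,d\xi=\tfrac12N_{-1/2}+3N_{1/2}-\tfrac{27}2N_{3/2}=-\tfrac{69}{296}N_{1/2}<0 .
\]

\emph{The case $m=2j+2$ with $j\ge1$.}
Put
\[
\varphi=25\xi(1-\xi)^2(1-3\xi)^2\propto y^2,\qquad d\chi=(1-\xi)^{-1/2}d\xi .
\]
Then $I_m\propto\int_0^1K\varphi^{j+1}d\chi$.
The function $K$ decreases and vanishes at some $\xi_1\in(1/3,1/2)$.
The local maxima of $\varphi$ are at $(6\mp\sqrt{21})/15$.
The first has height $(1632-112\sqrt{21})/1125<1$, and $\varphi(1/2)=25/32$.
So $\varphi^j\le1$ on $(0,\xi_1)$.
On $(\xi_1,1)$ we use $\varphi^j\ge1+j(\varphi-1)$.
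This yields
\begin{equation}
\int_0^1K\varphi^{j+1}d\chi\le\int_0^1K\varphi\,d\chi-j\int_{\xi_1}^1|K|\,\varphi(\varphi-1)\,d\chi .
\label{even}
\end{equation}
The first term on the right is negative by the case $m=2$.
It remains to show that the last integral is positive.

Let $K_*=|K(2/3)|$.
We have $-K'\propto B[\xi(1-\xi)]^{-5/2}$, so $-K'/(1-\xi)$ decreases by \eqref{hyp}.
The integrals of $1-\xi$ over $[2/3,1]$ and $[1/2,2/3]$ have ratio $4/5$.
Since $K(1/2)<0$, we get $|K|\le\frac95K_*$ on $[2/3,1]$.

The function $\varphi$ is unimodal on $[1/3,1]$.
Evaluating it at the endpoints of the following intervals gives $\varphi>1$ on $[0.55,0.85]$, $\varphi(\varphi-1)>1.5$ on $[2/3,3/4]$, and $\varphi(\varphi-1)>0.89$ on $[3/4,4/5]$.
The last two intervals have $\chi$-measures greater than $0.154$ and $0.105$.
Together they contribute more than $0.32K_*$.

For the negative part we use $\varphi(1-\varphi)\le\min\{1/4,\,100(1-\xi)^2\}$.
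The $\chi$-integrals of this bound over $[1/3,0.55]$, $[0.85,0.95]$ and $[0.95,1]$ are less than $0.08$, $0.085$ and $0.025$.
The last integral in \eqref{even} therefore exceeds $(0.32-0.08-\frac95\cdot0.11)K_*>0$.
\end{proof}

\section{Analytical test of hyperbolicity}

\begin{proposition}\label{reduction}
Fix a principal loop with negative saddle value.
Let $g$ be real-analytic near the closure of the circle of loops, with $g(0,0)=0$.
Put $\mu=\mu_0+\kappa\varepsilon$, where $\kappa$ ranges over a compact set on which $M$ has no zeros.

Then for small $\varepsilon\ne0$ there is a cross-section $\Sigma$, with coordinates $(\theta,\zeta)\in S^1\times D^3$, whose first return map satisfies
\begin{equation}
P(\theta,\zeta)=(f(\theta),0)+o(1)\quad\text{in }C^1
\label{limit}
\end{equation}
as $\varepsilon\to0$, uniformly in $\kappa$.
If $f'>1$, the flow has a Smale -- Williams attractor whose degree is that of $f$.
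\end{proposition}

\begin{proof}
Throughout, $\gamma$ and $\lambda$ are taken at $\mu_0$.
Choose $\beta$ and $\nu$ with $\gamma<\beta<\min(\alpha,\lambda)$ and $1<\nu<\beta/\gamma$.

\emph{Step 1. Coordinates near the saddle.}
Take linear unstable and stable coordinates $u\in\mathbb C$ and $\eta\in\mathbb R^3$, analytic in the parameters.
At $(\mu_0,0)$ let them be $u=y+\lambda x$ and $\eta=(y-\gamma x,z)$.
Straighten the local invariant manifolds by subtracting their graphs.
The equations become
\[
\dot u=\Gamma u+U(u,\eta)u,\qquad \dot\eta=-A\eta+V(u,\eta)\eta .
\]
Here $\Gamma=\gamma\,\mathrm{Id}+O(\varepsilon)$, and $U,V$ are analytic real matrices vanishing at the origin.

The eigenvalues of $\Gamma$ are close to $\gamma$ and hence nonresonant.
By Poincar\'e's theorem, an analytic map $\Phi(u)=u+O(|u|^2)$, analytic in the parameters, linearizes the flow on $\eta=0$.
For a trajectory $\eta(t)$ in $u=0$, solve $\dot Y=(\Gamma+U(0,\eta(t)))Y$ with $Y(0)=\mathrm{Id}$, and put
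\[
\Omega(\eta(0))=\lim_{t\to\infty}e^{-\Gamma t}Y(t).
\]
Since $\eta(t)$ decays exponentially and $\Gamma$ is nearly scalar, the limit is uniform for small complex $\eta(0)$ and nearby complex parameters.
So $\Omega$ is analytic.

Replace $u$ by $\Phi(u)+(\Omega(\eta)-\mathrm{Id})u$.
The new function $\dot u-\Gamma u$ vanishes on $\eta=0$, and vanishes with its first derivative on $u=0$.
Thus
\begin{equation}
\dot u=\Gamma u+O(|u|^2|\eta|),
\label{nf}
\end{equation}
with an analytic remainder.
At $\varepsilon=0$ all these changes commute with rotations and complex conjugation.

Fix $d$ so small that the following hold for $|u|,|\eta|\le2d$ and small $\varepsilon$.
The quantity $|u|$ grows at rate at least $\gamma/2$.
The quantity $|\eta|$ decays at rate at least $\beta$.
The symmetric part of $\partial\dot\eta/\partial\eta$ is at most $-\beta$.
Define
\[
\Sigma=\{u=de^{i\theta},\ \eta=|\varepsilon|^\nu\zeta,\ |\zeta|\le1\}.
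\]
At $\varepsilon=0$, the point $(de^{i\theta},0)$ lies on the loop rotated by $\theta$.

\emph{Step 2. The excursion along the loop.}
Apply the flow for a fixed time, long enough that the unperturbed loops arrive in $\{u=0,\ |\eta|<d\}$.
Let $t_*$ be the loop time at arrival, and let $(u_0,\eta_0)$ be the image of a point of $\Sigma$.
We claim that
\begin{equation}
u_0/\varepsilon=e^{\gamma t_*}e^{i\theta}M(\theta)+O(|\varepsilon|+|\varepsilon|^{\nu-1})
\label{global}
\end{equation}
in $C^1$ with respect to $(\theta,\zeta)$.
By Taylor's formula, it suffices to compute the $\varepsilon$-derivative of $u_0$ at $\varepsilon=0$ for initial points with $\eta=0$.

By \eqref{nf}, the form $\Psi(t)=e^{-\gamma(t-t_*)}du$ solves the adjoint equation along the unperturbed loop for $t\ge t_*$.
Continue it to all $t$.
In the frame rotated by $\theta$, the variational equation splits into real and imaginary parts.
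Comparing asymptotics at $+\infty$ gives, in this frame,
\[
\Psi=e^{\gamma t_*}e^{i\theta}\left[-(p\re\delta x+q\re\delta y+r\,\delta z)+\frac{ie^{\mu_0t}}{x_\infty}(x\im\delta y-y\im\delta x)\right].
\]
In particular, $\Psi$ decays at both ends.

Let $Z^u$ be the $\varepsilon$-derivative, in the original coordinates, of our trajectory in the unstable manifold.
Let $Z^s$ be that of a smooth family of trajectories in the stable manifold which reduces to the same loop at $\varepsilon=0$.
They are bounded for $t\le t_*$ and $t\ge t_*$, respectively.
Both solve the variational equation with forcing $g_\theta-\kappa y$ in the $y$-component.
The derivative of $u_0$ is therefore
\[
\Psi(t_*)\bigl(Z^u(t_*)-Z^s(t_*)\bigr)=\int\Psi(t)\,(0,g_\theta-\kappa y,0)\,dt=e^{\gamma t_*}e^{i\theta}M(\theta).
\]
This proves \eqref{global}.

\emph{Step 3. The scattering.}
Restart the time at $(u_0,\eta_0)$, and let $T$ be the time at which $|u|=d$.
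By \eqref{global}, $|u_0|\asymp|\varepsilon|$, so $T=O(|\ln|\varepsilon||)$.
We have $|\eta|\le de^{-\beta t}$ and
\[
\dot u/u=\gamma+O(\varepsilon)+O(|u||\eta|).
\]
Integration first gives $|u(t)|\asymp|\varepsilon|e^{\gamma t}$.
Substituting this back and using $\beta>\gamma$, we get
\begin{equation}
u(T)=e^{\gamma T}u_0(1+o(1)),\qquad e^{\gamma T}\asymp|\varepsilon|^{-1},\qquad \eta(T)=O(|\varepsilon|^{\beta/\gamma}).
\label{local}
\end{equation}

Consider the variation $(\delta u,\delta\eta)$ generated by a unit vector $(\delta\theta,\delta\zeta)$.
Put $X_1=e^{-\gamma t}\delta u/\varepsilon$ and $X_2=e^{\beta t}|\delta\eta|$.
Both are bounded at $t=0$, by \eqref{global} and the smoothness of the flow.
The variational equations give
\[
|\dot X_1|\le C_1|\varepsilon|\,(|X_1|+X_2),\qquad \dot X_2\le C_1|\varepsilon|e^{\gamma t}|X_1|,
\]
with $C_1$ independent of $\varepsilon$.
Since $\int_0^T|\varepsilon|e^{\gamma t}dt$ is bounded, Gronwall's inequality bounds $X_1$ and $X_2$.
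Then $X_1(T)=X_1(0)+O(\varepsilon T)$, and so
\[
\frac{\delta u(T)}{u(T)}=\frac{\delta u_0}{u_0}+o(1),\qquad \delta\eta(T)=O(|\varepsilon|^{\beta/\gamma}).
\]

The variation of the exit time is $\delta T=-\re(\delta u/u)/\re(\dot u/u)=O(1)$.
It changes the exit angle by $\im(\dot u/u)\,\delta T=o(1)$, and the exit value of $\eta$ by $O(|\varepsilon|^{\beta/\gamma})$.
As $\nu<\beta/\gamma$, these estimates and \eqref{global} prove \eqref{limit}.

Each unperturbed loop crosses the circle $\{|u|=d,\ \eta=0\}$ only once, transversally to $|u|=d$.
Hence, for small $\varepsilon$, there is no return to $\Sigma$ during Step 2.
Thus $P$ is the first return map, and it is a diffeomorphism onto its image in the interior of $\Sigma$.

\emph{Step 4. Cones.}
Suppose $f'\ge L_0>1$, and choose $\delta_0\in(0,1/2)$ with $L_0-2\delta_0>1$.
For small $\varepsilon$, each block of the derivative of the error in \eqref{limit} has norm at most $\delta_0$.
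Let $DP$ send $(\delta\theta,\delta\zeta)$ to $(\delta\theta_1,\delta\zeta_1)$.
Then
\begin{equation}
\begin{aligned}
|\delta\theta|\ge|\delta\zeta|&\ \Longrightarrow\ |\delta\theta_1|\ge(L_0-2\delta_0)|\delta\theta|,\quad |\delta\zeta_1|\le2\delta_0|\delta\theta|,\\
|\delta\theta|\le|\delta\zeta|&\ \Longrightarrow\ |\delta\zeta_1|\le2\delta_0|\delta\zeta| .
\end{aligned}
\label{cones}
\end{equation}
In the norm $\max(|\delta\theta|,|\delta\zeta|)$, the first cone is strictly invariant and expanded under $DP$.
The second is strictly invariant and expanded under $DP^{-1}$.
By the cone criterion~\cite{kh}, the compact invariant set $\Lambda$ is uniformly hyperbolic with one unstable direction.

\emph{Step 5. The solenoid.}
Let $m$ be the degree of $f$, and lift $P$ to $\mathbb R\times D^3$.
This set is convex, so \eqref{cones} also holds for differences of points.
The function $\theta\circ P-m\theta$ is periodic.
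Hence $\Theta=\lim_{j\to\infty}m^{-j}\,\theta\circ P^j$ exists and is continuous, $\Theta-\theta$ is periodic, and $\Theta\circ P=m\Theta$.
The map
\[
X\longmapsto\bigl(\Theta(P^{-j}X)\bmod2\pi\bigr)_{j\ge0}
\]
sends $\Lambda$ continuously to the inverse limit and intertwines $P$ with the shift.

This map is onto.
Given a backward orbit $(\theta_j)$, choose $X^{(j)}\in\Sigma$ with $\Theta(X^{(j)})=\theta_j$.
Any limit point of $P^jX^{(j)}$ is a preimage.

It is also one-to-one.
If two points have the same image, lift their $j$th preimages so that the values of $\Theta$ agree.
All forward iterates of these lifts stay within a distance independent of $j$.
A nonzero difference therefore never enters the first cone of \eqref{cones}.
By the second line of \eqref{cones}, the original points are at distance $O((2\delta_0)^j)$ for every $j$, so they coincide.
Since $\Lambda$ is compact, the map is a conjugacy.
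\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma~\ref{radial} gives $I_1>0$.
In cases (a) and (b), Lemmas~\ref{fall}, \ref{radial} and \ref{element} give $I_mJ_m>0$.
Put
\[
\kappa_*=|I_m|/I_1 .
\]
For $|\kappa|<\kappa_*$, the ellipse \eqref{ellipse} winds $m-1$ times around zero, and $f'>1$ by \eqref{fprime}.
For $|\kappa|>\kappa_*$, the ellipse lies in the open right or left half-plane, so $f$ has degree one.
Proposition~\ref{reduction} gives both assertions.

In case (c) we have $g_\theta=e^{-2i\theta}x$.
Then \eqref{M} has the form \eqref{ellipse} with $m=3$, where $I_3$ and $J_3$ are replaced by $\int qx\,dt$ and $x_\infty^{-1}\int e^{\mu_0t}x^2dt$.
Both are positive, the first by Lemma~\ref{element}, and the same argument applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{holo}]
A rotation of $x$ and $y$ makes the leading coefficient $h_m$ of $h$ positive.
As $\rho\to0$, the function $h(\rho y)/(h_m\rho^m)$ tends to $y^m$ with all derivatives on bounded sets.
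So the map \eqref{f} with $\kappa=0$ tends in $C^1$ to the expanding map of case (b).
Proposition~\ref{reduction} applies for each sufficiently small $\rho$.
\end{proof}

\section{Conclusion}

We have proved that the system of Kruglov and Sataev has a uniformly hyperbolic Smale -- Williams attractor next to every principal homoclinic loop with negative saddle value.
The attractor is born in a wedge with asymptotic boundaries $|\mu-\mu_0|=(I_3/I_1)|\varepsilon|$.
Its limiting angular map is given by \eqref{f} and \eqref{ellipse}.
For $\varepsilon>0$ this is an expanding deformation of the map $\theta\mapsto3\theta+\pi$ reported in Ref.~\onlinecite{ks}, and the positivity of $I_3$ and $J_3$ accounts for the shift by $\pi$.

Corollary~\ref{holo} confirms the suggestion about holomorphic perturbations for every function with a multiple zero at the origin, provided its argument may be rescaled.
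Case (c) of Theorem~\ref{main} shows that no added nonlinearity is needed, since a weak linear anisotropy already produces a solenoid.

The proof gives no numerical value of $\varepsilon_0$, so it does not certify the particular value $\varepsilon=0.1$ used in the simulations of Ref.~\onlinecite{ks}.
For small even $m$, we have determined the sign of $I_m$ only on the loop \eqref{exact}.

\end{document}
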